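\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\IA}{\mathbb A}
\newcommand{\IP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\wcO}{\widehat{\mathcal O}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title[Minimal singularities and norm forms]
{Resolution except for minimal singularities\\
in four variables. A proof by norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

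\begin{abstract}
Bierstone, Lairez and Milman proved that a threefold in characteristic zero
can be transformed, by a functorial sequence of smooth blowings-up that avoids
its normal crossings points, to a variety with only seven kinds of
singularities. We give a short proof that uses standard resolution theorems
only through their statements, and does not involve the desingularization
invariant. Limits of triple normal crossings are treated all at once, as norm
forms of lattices in a cubic algebra. Limits of double normal crossings are
simplified by a symmetry argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article gives a new proof of the main theorem of Bierstone, Lairez and
Milman \cite{BLM}, which lists the singularities that remain when a threefold
is resolved without modifying its normal crossings points. The proof needs no
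desingularization invariant, maximal contact or cleaning lemma.

Varieties are schemes of finite type over a field $k$ of characteristic zero,
and points are closed points. A variety is a \emph{hypersurface} if it is
locally defined by one equation in a smooth variety. \'Etale coordinates may
involve a finite extension of $k$.

\begin{definition}
A point of a variety $X$ is a \emph{normal crossings point of order $r$}
(nc$r$) if $X$ is given there by $x_1\cdots x_r=0$, in \'etale coordinates on
a smooth ambient variety. For reduced $X$, we write $X^{\nc}$ for the open set
of normal crossings points of all orders $r\geq 1$.
\end{definition}

\begin{definition}
The class $\cS$ consists of the singularities having one of the following
equations in \'etale coordinates $(w,x,y,z)$:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r l}
$xy=0,\quad xyz=0,\quad xyzw=0$ & \quad nc2, nc3, nc4\\
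$z^2+xy^2=0$ & \quad \emph{pinch point} pp\\
$z^2+(y+2x^2)(y-x^2)^2=0$ & \quad \emph{degenerate pinch point} dpp\\
$x(z^2+wy^2)=0$ & \quad \emph{product} prod\\
$z^3+wy^3+w^2x^3-3wxyz=0$ & \quad \emph{cyclic point} cp3
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}[{\cite[Thm.\,1.3]{BLM}}]\label{thm:main}
Every reduced variety $X$ of pure dimension $3$ admits a finite sequence of
admissible blowings-up
\begin{equation}\label{eq:seq}
X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_n=X',
\end{equation}
with composite $\s\colon X'\to X$, such that
\begin{enumerate}
\item[(a)] every singularity of $X'$ belongs to $\cS$;
\item[(b)] no centre has a point over $X^{\nc}$, so that $\s$ is an
isomorphism there.
\end{enumerate}
The sequence is functorial with respect to \'etale morphisms.
\end{theorem}

As in \cite{BLM}, a blowing-up (or its centre) is \emph{admissible} if the
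centre is a smooth closed subvariety of $X_j$ that has simple normal crossings
with the exceptional divisor, in the smooth ambient variety obtained from a
local embedding of $X$. \emph{Functorial} means that the sequence of centres
commutes with pull-back, after empty centres are omitted.

The proof in \cite{BLM} follows the algorithm of \cite{BMinv} down to
prescribed values of its invariant, reads off local equations from coefficient
ideals, and simplifies them by the cleaning lemma of \cite{BMminI}. Limits of
nc3 points require a case analysis involving the discriminant of a cubic.
Belotto da Silva, Bierstone and Ronzon Lavie \cite{BBR} extend the theorem to
dimension four. They replace the case analysis by a general splitting theorem,
based on a multivariate Newton--Puiseux theorem, and they retain the invariant
and cleaning. In any dimension, normal crossings can be preserved using
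weighted blowings-up \cite{BB,W}, and there are short proofs of the
stack-theoretic version \cite{AT,BBB}. These weighted constructions do not
provide the sequence \eqref{eq:seq}.

Our proof rests on three observations.
\begin{enumerate}
\item The equations of nc3, prod and cp3 are the norm forms of the maximal
orders in the three \'etale cubic algebras over $k(\!(w)\!)$, for $k$
algebraically closed. After blowing up points, any limit of nc3 is given by
the norm form of a lattice in such an algebra. One operation, repeated, shrinks
the lattice to the maximal order.
\item The closure of the nc2 locus is a surface. Once it is smooth and
transverse to the exceptional divisor, principalization of a single ideal on
it gives $X$ the local form $z^2+u^\al v^\be y^2=0$.
\item The latter equation is preserved by a torus. This forces a functorial
resolution of the complement of the surface to extend across it, leaving only
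nc2 and pp.
\end{enumerate}

\begin{remark}
Several ingredients come from earlier work. The order in which the strata are
treated is that of \cite{BLM}. So is the idea of blowing up prod and cp3 points
to confine their neighbours to projective lines. The use of repeated point
blowings-up to clear linearly growing denominators is from \cite{BBR}, and
recalls N\'eron smoothening. Lemma \ref{lem:split} is an elementary relative of
the formal splitting results of \cite{BB,W}; Galois actions on the factors are
also used in \cite{BLM,BBR,W}. Resolution up to nc2 and pp goes back to
Koll\'ar \cite{Kolog}.
\end{remark}

\subsection{Standard results on resolution}\label{subsec:tools}
A \emph{pair} $(X,E)$ is a variety $X$ with an ordered family $E$ of closed
subschemes, its \emph{members}, which are cut out in suitable local embeddings
of $X$ by smooth hypersurfaces forming a simple normal crossings divisor. An
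admissible blowing-up transforms $E$ as follows. The new exceptional divisor
$(t=0)$ becomes the last member. A member $(e=0)$ becomes $(e/t=0)$ over the
components of the centre that it contains, and is pulled back elsewhere.

Admissibility can be tested without an ambient variety:
\begin{itemize}
\item[$(*)$] A smooth closed $D\subset X$ is admissible if and only if, at each
$a\in D$, the equations of the members that contain $a$, but not the germ of
$D$ at $a$, restrict to part of a coordinate system on $D$.
\end{itemize}
Indeed, the ambient equations of the members containing the germ have
independent differentials, so they are part of a system of coordinates defining
$D$. Thus we can compute in any local embedding of $X$. Also, if $Y\subset X$
is closed, a centre admissible for $(Y,E|_Y)$ is admissible for $(X,E)$.

We use the following two theorems. Both sequences are functorial with respect
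to \'etale morphisms and extensions of the ground field.

\begin{theorem}[Resolution]\label{thm:res}
Let $(X,E)$ be a pair, with $X$ reduced and of pure dimension. Then $X$ can be
made smooth by a finite sequence of admissible blowings-up. Each centre lies in
the singular locus of the current transform of $X$, and the Hilbert--Samuel
function is locally constant on it.
\end{theorem}

This is the algorithm of \cite{BMinv}, stopped as soon as $X$ is smooth; see
\cite[Thm.\,1.1 with $(2')$, and \S1.3]{BMfunct} and \cite[Sect.\,6]{BMT}. It
is usually stated for $E=\emptyset$. But it proceeds in rounds, each lowering
the maximum of the Hilbert--Samuel function in the presence of an arbitrary
divisor $E$, so it applies to any pair.

\begin{theorem}[Principalization; {\cite[Thm.\,1.3]{BMfunct}}, with $d=1$]
\label{thm:princ}
Let $Y$ be a smooth variety with an ordered simple normal crossings divisor,
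and let $J=J_0\subset\cO_Y$ be a coherent ideal, nonzero on every component.
There is a finite sequence of admissible blowings-up, with centres
$D_j\subset V(J_j)$, that ends with $J_n=(1)$. Here $J_{j+1}$ is the pull-back
of $J_j$ divided by the equation of the new exceptional divisor.
\end{theorem}

We need Theorem \ref{thm:princ} only for surfaces. A centre can be a curve, in
which case $J$ changes although $Y$ does not.

We also use Artin approximation \cite[Thm.\,1.10]{Ar}: a formal solution of a
system of polynomial equations over a local ring of a variety can be
approximated to any order by a solution in an \'etale neighbourhood. It is
therefore enough to obtain polynomial normal forms in formal coordinates.

Until the last paragraph of the proof of Theorem \ref{thm:main}, \emph{$k$ is
algebraically closed}. Varieties, divisors and coordinates keep their names
after blowing up.

\subsection{Limits along the triple curve}
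Let $(X,E)$ be a pair, where $X$ is a reduced hypersurface of pure dimension
$3$. Let $C$ and $\Sig$ denote the closures of the sets of nc3 points and nc2
points of $X\setminus E$, respectively. Then $C$ is a curve, $\Sig$ is a
surface, and $C\subset\Sig\subset\Sing X$. Call a point of $C$ \emph{special}
if it lies in $E$ or is not a normal crossings point. There are finitely many
special points.

\begin{theorem}\label{thm:nc3}
There is a functorial finite sequence of admissible blowings-up, with centres
over the special points, after which every special point has \'etale
coordinates $(w,x,y,z)$ such that $C$ is the $w$-axis, $(w=0)$ is the only
member of $E$, and $X$ is defined by one of
\begin{equation}\label{eq:three}
xyz,\qquad x(z^2+wy^2),\qquad z^3+wy^3+w^2x^3-3wxyz.
\end{equation}
\end{theorem}

Section \ref{sec:norm} describes these three forms. We prove Theorem
\ref{thm:nc3} in Section \ref{sec:limits}, and Theorem \ref{thm:main} in
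Section \ref{sec:main}.

\section{Cyclic singularities and norm forms}\label{sec:norm}

\subsection{Cubic forms and lattices}\label{subsec:lattice}
Set $R=k\lb w\rb$ and $K=k(\!(w)\!)$. Let $A$ be a product of field extensions
of $K$, with $\dim_KA=3$. Let $O$ be the integral closure of $R$ in $A$, and
$N\colon A\to K$ the norm. By Puiseux's theorem there are three possibilities
(in the table, $x,y,z\in R$):
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$A$ & general element of $O$ & norm\\\hline
$K\times K\times K$ & $(x,y,z)$ & $xyz$\\
$K\times K(\sqrt{-w})$ & $(x,\,z+y\sqrt{-w})$ & $x(z^2+wy^2)$\\
$K(w^{1/3})$ & $z+yw^{1/3}+xw^{2/3}$ & $z^3+wy^3+w^2x^3-3wxyz$
\end{tabular}
\end{center}

Call a cubic form $F$ on $K^3$ \emph{triangular} if it is a product of three
independent linear forms over a finite Galois extension $K'$ of $K$. Scale each
factor so that its first nonzero coefficient is $1$. Then
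\begin{equation}\label{eq:ell}
F=c\,\ell_1\ell_2\ell_3,\qquad c\in K,
\end{equation}
and $\Gal(K'/K)$ permutes the $\ell_i$. Choose one $\ell_i$ from each orbit,
and let $K_i$ be the field generated over $K$ by its coefficients. The chosen
forms define an injective linear map $K^3\to A:=\prod K_i$, which is bijective
since $\dim_KA=3$. It identifies $F$ with $cN$.

In this way, $A$ acts on $K^3$ as the algebra of all endomorphisms that
preserve each of the planes $(\ell_i=0)$ over $K'$. In particular, the subring
$O\subset\operatorname{End}(K^3)$ depends only on $F$ up to a scalar.

A \emph{lattice} is a free $R$-submodule $L\subset K^3$ of rank $3$. We say
that $F$ is \emph{primitive} on $L$ if its coefficients in a basis of $L$ lie
in $R$ and are not all divisible by $w$.

\begin{lemma}\label{lem:lattice}
Let $F$ be a triangular form, primitive on a lattice $L$. The largest
$O$-submodule $M$ of $L$ is a lattice, and:
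\begin{enumerate}
\item if $M=L$, then $F$ is a unit times one of the forms \eqref{eq:three}, in
some basis of $L$;
\item if $M\neq L$, then $F(M)\subset wR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $K^3$ with $A$. Then $M$ is a lattice because it contains $w^nO$ for
large $n$. Since $O$ is a product of discrete valuation rings, $M$ is generated
over $O$ by an invertible element of $A$. Dividing the identification by this
element, we can assume that $M=O$. We still have $F=cN$, where now
$c=F(1)\in R$.

If $L=O$, then $c$ is a unit because $F$ is primitive, and (1) follows from
the table. Otherwise take $\xi\in L\setminus O$. Some component of $\xi$ has
negative valuation. After adding a general element of $k\subset O\subset L$ to
$\xi$, no component has positive valuation. Then $N(\xi)\notin R$, whereas
$cN(\xi)\in R$. So $c\in wR$, which gives (2).
\end{proof}

\subsection{Neighbouring singularities}\label{subsec:nbhd}
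Let $X\subset\IA^4$ be defined by one of the forms $F$ in \eqref{eq:three},
and let $E=(w=0)$. Where $w\neq0$, $F$ is \'etale locally a product of three
independent linear forms in $x,y,z$. So the singular points with $w\neq 0$ are
nc3 on the $w$-axis and nc2 elsewhere. Intersecting the factors in pairs, we
find that
\begin{equation}\label{eq:sigma}
\begin{aligned}
\Sig&=(y=z=0)\cup(x=z^2+wy^2=0) &&\text{for prod},\\
\Sig&=\text{closure of }\{(s^3,x,sx,s^2x): s,x\in k\} &&\text{for cp3}.
\end{aligned}
\end{equation}

The singular points with $w=0$ form the $x$-, $y$- and $z$-axes for nc3, the
$x$- and $y$-axes for prod, and the $x$-axis for cp3. Consider one of the three
axes that occur for prod and cp3. We make it the $x$-axis, by interchanging $x$
and $y$ if necessary, and set
\[
T(w,y,z):=F(w,1,y,z).
\]
Since $F=x^3\,T(w,y/x,z/x)$, the singularity at a nonzero point of the axis is
given by $T$, which is one of
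\begin{equation}\label{eq:T}
z^3+wy^3+w^2-3wyz,\qquad z^2+wy^2,\qquad y(z^2+w).
\end{equation}
These are dpp, pp and nc2, respectively. For the first, put $\eta=y/2$ and
$\zeta=z-3\eta^2$, as in \cite[\S2.2]{BLM}; then
\[
T=(w+4\eta^3-3\eta z)^2+(\zeta+2\eta^2)(\zeta-\eta^2)^2.
\]

\section{Limits of triple normal crossings}\label{sec:limits}

In this section we prove Theorem \ref{thm:nc3}. We write $x=(x_1,x_2,x_3)$.

\subsection{Normal forms}\label{subsec:normal}
Let $a$ be a singular point of $X$, and let $V\subset T_aX$ be a linear
subspace contained in the tangent cone. By \emph{blowing up $(a,V)$} we mean
blowing up $a$, and then the linear subspace $\IP(V)$ of the fibre over $a$.

Suppose there are formal coordinates $(w,x)$ at $a$ in which $V$ is a
coordinate subspace containing the $w$-axis, and the members of $E$ through $a$
are distinct coordinate hyperplanes. Then both blowings-up are admissible, by
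$(*)$. The \emph{$w$-chart} of their composite is given by the substitution
\begin{equation}\label{eq:subst}
x_i\mapsto w^2x_i\ \text{ if $x_i$ vanishes on $V$},\qquad
x_i\mapsto wx_i\ \text{ otherwise}.
\end{equation}
In this chart, $(w=0)$ is the last exceptional divisor, a member $(x_i=0)$
keeps its equation, and there are no other members.

\begin{definition}
A special point is \emph{conical} if it has formal coordinates $(w,x)$ in which
$C=(x=0)$, the only member of $E$ is $(w=0)$, and $X$ is defined by a
triangular form $F\in R[x]$, primitive on $R^3$.
\end{definition}

The following lemma is proved in \S\ref{subsec:split}.

\begin{lemma}\label{lem:conical}
Blow up all special points that are not conical, and repeat. After finitely
many steps, every special point is conical.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:nc3}]
First apply Lemma \ref{lem:conical}. Let $a$ be a special point, with form $F$
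on $L=R^3$. Intrinsically, $R=\wcO_{C,a}$, the lattice $L$ is dual to the
completed conormal module of $C$ in $X$, and $(F=0)$ is the normal cone. So the
sublattice $M$ of Lemma \ref{lem:lattice} does not depend on the coordinates.
If $M=L$, then $a$ has the required form.

Suppose that $M\neq L$. Set $L':=M+wL$, so that $L'\neq L$ by Nakayama's lemma.
Let $V$ be the inverse image of $L'/wL$ under
\[
T_aX\longrightarrow T_aX/T_aC=L/wL.
\]
After a $k$-linear change of $x$, $V$ is a coordinate subspace. In the
$w$-chart of the blowing-up of $a$, $X$ is again defined by $F$, by
homogeneity. Lemma \ref{lem:lattice}(2) says that $F|_{w=0}$ vanishes on
$L'/wL$, which is the part of $\IP(V)$ in this chart. Hence $V$ lies in the
tangent cone, and we can blow up $(a,V)$.

The new special point is the origin of the $w$-chart. The substitution
\eqref{eq:subst} maps $R^3$ onto $wL'$. So the new point is conical, and its
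form is the restriction of $F$ to $L'$, divided by a power of $w$. Since
$M\subset L'\subsetneq L$, the largest $O$-submodule of $L'$ is still $M$, and
$L'/M$ has smaller length than $L/M$.

We do this simultaneously at all special points where $M\neq L$, and repeat
until there are none. The centres over a special point depend only on the
formal germ of $(X,E,C)$ there, so the sequence is functorial.
\end{proof}

\subsection{A splitting lemma}\label{subsec:split}

\begin{lemma}\label{lem:split}
Let $\Lambda$ be a subring of a field $\Omega$, and let
$g\in\Lambda\lb y_1,y_2,y_3\rb$ have initial form $y_1y_2y_3$. Suppose that $g$
is a product of three nonunits of $\Omega\lb y\rb$. Then there is a unique
expression
\[
g=u\,(y_1+h_1)(y_2+h_2)(y_3+h_3)
\]
in $\Omega\lb y\rb$ such that $u(0)=1$, and each $h_i$ has order at least $2$
and does not involve $y_i$. Moreover, $u,h_i\in\Lambda\lb y\rb$.
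\end{lemma}

\begin{proof}
The three factors have initial forms proportional to $y_1,y_2,y_3$, so
existence follows from the Weierstrass preparation theorem. Compare homogeneous
parts of degree $d\geq4$:
\[
g_d=u_{d-3}\,y_1y_2y_3+h_{1,d-2}\,y_2y_3+h_{2,d-2}\,y_1y_3
+h_{3,d-2}\,y_1y_2+p_d .
\]
Here $p_d$ is a polynomial with integer coefficients in $y$, the $u_j$ with
$j<d-3$, and the $h_{i,j}$ with $j<d-2$. No monomial occurs in two of the first
four terms on the right. By induction on $d$, their coefficients are uniquely
determined and lie in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conical}]
It is enough to show that repeatedly blowing up the special point on a branch
of $C$ eventually gives a conical point. These blowings-up first make $C$
smooth. Each further one creates a member transverse to $C$, and lowers the
intersection number of $C$ with each earlier member through the point. So we
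can assume that $X=(f=0)$ near the special point $a$, in a smooth fourfold with
regular coordinates $(w,x)$, where $C=(x=0)$ and the only member is $(w=0)$.
The next $n$ blowings-up are given by $x\mapsto w^nx$.

Expand $f$ as a power series in $x$ whose coefficients are regular functions on
$C$ near $a$. At a nearby nc3 point $b$, this series is a product of three
elements of the ideal $(x)\subset\wcO_{C,b}\lb x\rb$, with independent linear
parts. Let $\Omega$ be an algebraically closed field containing the fraction
fields of both $\wcO_{C,b}$ and $\wcO_{C,a}=R$, as extensions of the function
field of $C$. Then $f\in R\lb x\rb$ has such a factorization over $\Omega$. In
particular, its initial form $F$ with respect to $x$ is triangular. Write
$F=c\,\ell_1\ell_2\ell_3$ over $K'\subset\Omega$, as in \eqref{eq:ell}, and let
$R'$ be the valuation ring of $K'$.

Call a power series over $K'$ \emph{convergent} if, for some $m$ and all
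$d\geq1$, its coefficients of degree $d$ lie in $w^{-md}R'$. Linear
combinations and linear changes of variables over $K'$ preserve convergence.
Thus $f/c$ is a convergent series $g$ in the variables $y_i=\ell_i(x)$, and
$w^{-3n}g(w^ny)\in R'\lb y\rb$ for large $n$. Apply Lemma \ref{lem:split} to
the latter series, with $\Lambda=R'$, and undo the scaling. We get
\[
f=c\,u\,(\ell_1+h_1)(\ell_2+h_2)(\ell_3+h_3),
\]
where $u$ and the $h_i$ are convergent, $u(0)=1$, and $h_i$ is a series of
order at least $2$ in the $\ell_j$, $j\neq i$.

Define a triple $\tilde x$ of convergent series by the linear equations
\[
\ell_i(\tilde x)=\ell_i(x)+h_i,\qquad i=1,2,3.
\]
Then $\tilde x\equiv x$ modulo $(x)^2$, and $f=uF(\tilde x)$. By the uniqueness
in Lemma \ref{lem:split}, the action of $\Gal(K'/K)$ on $K'\lb x\rb$ fixes $u$
and permutes the $h_i$ as it permutes the $\ell_i$. So it fixes $\tilde x$, and
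$u,\tilde x$ have coefficients in $K$.

By convergence, $u(w^nx)$ and $x':=w^{-n}\tilde x(w^nx)$ have coefficients in
$R$ for large $n$. The former is then a unit, $(w,x')$ is a formal coordinate
system, and
\[
f(w^nx)=w^{3n}\,u(w^nx)\,F(x').
\]
Dividing by the largest possible power of $w$, we see that the special point is
conical after $n$ blowings-up.
\end{proof}

\section{Minimal singularities of a threefold}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the usual reduction to a hypersurface. Apply Theorem
\ref{thm:res} to $(X,\emptyset)$, but omit every component of a centre on which
$X$ has embedding dimension at most $4$. The embedding dimension is upper
semicontinuous, is locally constant on the centres, and cannot increase under a
blowing-up with smooth centre. So the omissions have no effect near the closed
set where it exceeds $4$, and this set is empty at the end. Now $X$ is a
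hypersurface, and $X^{\nc}$ has not been touched.

There are four further steps. None of their centres will contain a normal
crossings point outside $E$, so that (b) will hold.
\medskip

\noindent
(I) \emph{The triple curve.} Apply Theorem \ref{thm:nc3}.
\medskip

\noindent
(II) \emph{The neighbouring lines.} Blow up each special point once more,
taking the types nc3, prod and cp3 in turn. In the $w$-chart, $X$ and $E$ have
the same equations as before. Over a point prod or cp3, each singular axis in
$(w=0)$ now closes up to a projective line $\Gamma$ in the fibre. The point $b$
of $\Gamma$ outside the chart is its intersection with the earlier member of
$E$.

Name the coordinates as in \S\ref{subsec:nbhd}, so that the axis is the
$x$-axis. In the $x$-chart, given by $(w,x,y,z)\mapsto(wx,x,xy,xz)$, the point
$b$ is the origin, $\Gamma$ is the $w$-axis, the members of $E$ are $(w=0)$ and
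$(x=0)$, and $X$ is defined by $T(wx,y,z)$. The equations of $\Sig$ follow from
\eqref{eq:sigma}. We blow up as in the table, one row after another.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
$T(wx,y,z)$ & $\Sig$ & blow up & $(p,q,r)$\\\hline
$z^3+wxy^3+w^2x^2-3wxyz$ & $z=y^2,\ wx=y^3$ & $(b,(x=z=0))$ & $(2,1,2)$\\
$z^2+wxy^2$ & $y=z=0$ & $(b,(z=0))$ & $(1,1,2)$\\
$y(z^2+wx)$ & $y=z^2+wx=0$ & $b$ & $(1,1,1)$
\end{tabular}
\end{center}
The two subspaces $V$ are intrinsic. The first is the component of the tangent
cone of $\Sig$ that contains $T_b\Gamma$, and the second is the reduced tangent
cone of $X$.

The new $w$-chart is given by $(x,y,z)\mapsto(w^px,w^qy,w^rz)$. In all three
rows, substitution shows that $X$ becomes
\begin{equation}\label{eq:end}
T(x,y,z)=0,
\end{equation}
with members $(x=0)$ and $(w=0)$, and with $\Gamma$ still the $w$-axis. So $X$
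now has the same singularity \eqref{eq:T} at every point of $\Gamma$.

Let $P\subset\Sig$ be the union of $C$ and the lines $\Gamma$. It is closed.
Set $\Sig^\circ:=\Sig\setminus P$. Let $E^+$ consist of the last exceptional
divisors over the points $b$ and over the special points of type nc3. These are
pairwise disjoint. Let $E^-$ consist of the other members of $E$. Then:
\begin{enumerate}
\item[(i)] every point of $P$ is a singularity in $\cS$;
\item[(ii)] in a neighbourhood of $P$, we have $\Sing X=\Sig$, and the points
of $\Sig^\circ$ are nc2 and lie outside $E^-$;
\item[(iii)] $\Sig^\circ$ is smooth along $E^+$, and $E^+$ cuts out a smooth
divisor on it.
\end{enumerate}

Indeed, $P\setminus E$ consists of nc3 and nc4 points, and $P\cap E$ is covered
by charts with equations \eqref{eq:three} or \eqref{eq:end}. So (i) and (ii)
follow from \S\ref{subsec:nbhd}. (In \eqref{eq:end}, the member of $E^-$ is
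$(x=0)$. The singular points in it form $\Gamma$, and the others are nc2.)

As for (iii), at a special nc3 point $\Sig$ consists of three smooth sheets
meeting only along $C$, and the new exceptional divisor cuts out a line on
each. At $b$, the surface $\Sig$ has an $A_2$ point, a smooth point or an $A_1$
point, according to the row, so blowing up $b$ makes $\Sig$ smooth over $b$. In
the third row, the exceptional divisor cuts out a smooth conic. In the first
two, $\IP(V)\cap\Sig$ is a reduced line. Blowing up $\IP(V)$ therefore leaves
$\Sig$ unchanged, and the last exceptional divisor cuts out this line.
\medskip

\noindent
(III) \emph{The double surface.} Let $B$ be the set of points of $\Sig^\circ$
that lie in $E^-$ or are not nc2. By (ii), $B$ is closed in $X$. All centres in
this step will be closed in $\Sig^\circ$ and will lie over $B$. They are
therefore closed in $X$, and (i) and (ii) persist.

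First apply Theorem \ref{thm:res} to $(\Sig^\circ,E|_{\Sig^\circ})$, blowing up
$X$ with the same centres, and add the new members to $E^-$. By (iii), these
centres avoid $E^+$. Now $\Sig^\circ$ is smooth and $E^+|_{\Sig^\circ}$ is a
simple normal crossings divisor. The remaining centres of this step come from
Theorem \ref{thm:princ}, applied on $(\Sig^\circ,E^+|_{\Sig^\circ})$. We add
their exceptional divisors to $E^+$, so both properties are preserved.

Next we separate $E^-$ from $\Sig^\circ$, in the standard way. Let $r$ be the
largest number of members of $E^-$ through a point of $\Sig^\circ$. If $r>0$,
the $r$-fold scheme-theoretic intersections of these members in $\Sig^\circ$
are pairwise disjoint. Apply Theorem \ref{thm:princ} to the ideal $J$ of their
union. By induction on $j$, $J_j$ is generated near each of its zeros by the
equations of the $r$ members through that point. So a component of a centre
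lies in every member of $E^-$ that it meets, and is admissible for $(X,E)$, by
$(*)$. At the end, $r$ has decreased. We repeat until
$E^-\cap\Sig^\circ=\emptyset$.

At a point $a\in\Sig^\circ$, we can now choose formal coordinates $(u,v,y,z)$
in which $\Sig=(y=z=0)$ and the members of $E$ are among $(u=0)$, $(v=0)$.
Since $\Sig\subset\Sing X$, the equation of $X$ is
\[
f=Q+G,\qquad Q=q_0y^2+q_1yz+q_2z^2,\quad q_i\in k\lb u,v\rb,\quad G\in(y,z)^3.
\]
The form $Q$ defines the normal cone of $\Sig^\circ$ in $X$. Hence
\[
J:=\de\cdot(q_0,q_1,q_2),\qquad\text{where }\de:=q_1^2-4q_0q_2,
\]
is a well-defined coherent ideal on $\Sig^\circ$. It is the unit ideal at nc2
points. Apply Theorem \ref{thm:princ} to $J$. We claim that, afterwards, $X$ is
given at every point of $\Sig^\circ$ by
\begin{equation}\label{eq:mon}
z^2+u^\al v^\be y^2=0,
\end{equation}
where again $\Sig=(y=z=0)$ and the members are among $(u=0)$, $(v=0)$.

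Consider a point of the new $\Sig^\circ$ over $a$. Each blowing-up acts there
by a substitution in $(u,v)$, and multiplies both $y$ and $z$ by the equation
of its exceptional divisor. The product $t$ of these equations generates the
pull-back of $J$. We choose the new $u,v$ so that the members are among
$(u=0)$, $(v=0)$; then $t$ is a unit times an exceptional monomial.

It follows that the $q_i$ now generate the principal ideal $(q)$, where
$q=t/\de$. Write $Q=qQ_0$. After the substitution $(y,z)\mapsto(ty,tz)$, $f$
becomes
\[
t^2q\,(Q_0+\de\,G_0),\qquad G_0\in(y,z)^3.
\]
The form $Q_0$ has a unit coefficient and $q$ divides $t$, so the last factor
defines $X$. The discriminant of $Q_0$ divides $\de$, and hence $t$. So it is a
unit times a monomial $m=u^\al v^\be$, and $Q_0=z^2+my^2$ after a linear change
of $(y,z)$ over $k\lb u,v\rb$. Every cubic monomial in $y,z$ is divisible by
$y^2$ or $z^2$, so $\de\,G_0=m(gy^2+hz^2)$ with $g,h\in(y,z)$. Therefore
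\[
Q_0+\de\,G_0=(1+mh)\,z^2+m\,(1+g)\,y^2.
\]
Absorbing square roots of the two units in $z$ and $y$ gives \eqref{eq:mon}.
\medskip

\noindent
(IV) \emph{The remaining singularities.} Apply Theorem \ref{thm:res} to
$(X\setminus\Sig,E)$, and blow up $X$ successively along the closures of the
centres. These lie over the closure of $(\Sing X)\setminus\Sig$, which contains
no normal crossings point outside $E$ and, by (ii), no point of $P$. We have to
show that the closures are admissible over $\Sig^\circ$.

Closures commute with \'etale pull-back. By functoriality, we can thus assume
that $X$ is the hypersurface \eqref{eq:mon} of $\IA^4$, so that
$X\setminus\Sig=X\cap(y\neq0)$. The torus $(k^*)^3$ acts on $(X,E)$ by
\[
(u,v,y,z)\mapsto(\lambda^2u,\ \mu^2v,\ \nu y,\ \lambda^\al\mu^\be\nu z).
\]
By functoriality again, it preserves the successive centres. We show by
induction that the inverse image of $\Sig$ is covered by charts of the same
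kind: $X$ has the form \eqref{eq:mon} with the original coordinate $y$, the
members are among $(u=0)$, $(v=0)$, and the torus acts diagonally, scaling
$u,v,y$ independently.

In such a chart, the singular points with $y\neq0$ lie in
$(z=uv=0,\ y\neq0)$, which is a union of three orbits. A centre is smooth and
invariant, and consists of singular points. If it meets the chart, its closure
is therefore one of
\[
(z=u=0),\ \al\geq2;\qquad (z=v=0),\ \be\geq2;\qquad (z=u=v=0),\ \al+\be\geq2.
\]
Each of these is admissible. After blowing up, the equation in the $z$-chart is
$1+(\text{monomial})\,y^2=0$, which has no solution with $y=0$. The other
charts are again of the same kind. This completes the induction.

At the end, $X$ is smooth outside the inverse image of $\Sig$. So
$\al+\be\leq1$ in each of our charts, and the points over $\Sig^\circ$ are nc2
or pp. Together with (i), this proves (a).
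\medskip

It remains to check functoriality. The sets $C$ and $\Sig$ commute with \'etale
pull-back. The centres in (I) and (II), the lines $\Gamma$, and the divisors
$E^+$ defined in (II) lie in the fibres over the special points, and are
determined by the formal germs at these points. All other centres come from
Theorems \ref{thm:res} and \ref{thm:princ}, applied to data that commute with
\'etale pull-back. (In (III), the round for a given $r$ pulls back to empty
blowings-up if that value of $r$ does not occur.) So the whole sequence is
functorial.

Finally, for arbitrary $k$, carry out the construction over an algebraic
closure $\bar k$. For the same reasons, the centres are stable under
$\Gal(\bar k/k)$. They descend to smooth centres over $k$, which are admissible
by $(*)$, and the resulting sequence has the required properties.
\end{proof}

\begin{remark}
The proof also shows that $\Sing X'$ is the closure of
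$\s^{-1}(\Sing X^{\nc})$. On the other hand, the multiplicity of $X$ need not
be constant on the centres $\IP(V)$. That condition is not part of Theorem
\ref{thm:main}, but it is included in the notion of admissibility of
\cite{BBR}. We have not considered the variant \cite[Thm.\,1.5]{BLM}, in which
a larger class of singularities is both allowed and preserved.
\end{remark}

\end{document}
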